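# A short proof that tetrahedral link complements are not limits of knot complements with hidden symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved by computer that no link complement in the census of tetrahedral manifolds is a Dehn filling limit of knot complements with hidden symmetries. We give a short proof by hand. It applies to all orientable tetrahedral manifolds, with no bound on the number of tetrahedra. The main step is a count of fixed points for the finite subgroups of $\mathrm{PSL}_2(\mathbb Z[e^{2\pi i/3}])$.

## 1. Introduction

All hyperbolic manifolds and orbifolds here are orientable and of finite volume, and all knots lie in $S^3$. A *hidden symmetry* of a hyperbolic 3-manifold is an isometry between finite covers that is not the lift of a self-isometry. A manifold is *tetrahedral* if it decomposes into regular ideal tetrahedra. Put

$$\omega=e^{2\pi i/3},\qquad k=\mathbb Q(\omega),\qquad R=\mathbb Z[\omega],\qquad G=\mathrm{PSL}_2(R).$$

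**Theorem 1.** *Let $M=\mathbb H^3/\Gamma$ be a hyperbolic 3-manifold with at least two cusps, where $\Gamma$ is commensurable with $G$. Fix a cusp $c$. Let $M_1,M_2,\dots$ be hyperbolic knot complements obtained by Dehn filling all cusps of $M$ but $c$. Suppose they converge geometrically to $M$, meaning that the filling coefficients tend to infinity at every filled cusp. Then only finitely many $M_n$ have hidden symmetries.*

The group of a tetrahedral manifold preserves a tessellation of $\mathbb H^3$ by regular ideal tetrahedra. It is therefore conjugate to a finite-index subgroup of $\mathrm{PGL}_2(R)$, which contains $G$ with index two (see [FGGTV]). So Theorem 1 applies to every tetrahedral manifold with at least two cusps.

### Previous results

The conclusion was proved for the Berge manifold by Hoffman [H1, H2], for the link $6^2_2$ by Chesebro, DeBlois and Mondal [CDM], and for all two-bridge links in [CDHMMW]. Effective versions are known for a few manifolds, including the $6^2_2$ complement [CDHMMW] and the Berge manifold [M2].

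The broadest previous result we know for tetrahedral manifolds is the main theorem of Mondal [M1]. It is Theorem 1 for the 882 multi-cusped homology link complements in the census [FGGTV], which have at most 25 tetrahedra.

Mondal's proof, the only one we know of, runs a numerical symmetry test on the horoball packings of 3026 manifold–cusp pairs. This leaves 86 pairs. Of these, 41 are treated by inspecting horoball diagrams and 45 by computing orbifold covers. The proof also uses Hoffman's covering degree formulas and Adams's classification of small multi-cusped orbifolds. Separate arguments in [M1] handle two infinite families of cyclic covers, of the Berge manifold and of the $6^2_2$ complement.

### What is new

Theorem 1 contains Mondal's census theorem and both of these infinite families. Its proof uses no computer, census, horoball diagram, degree formula or volume estimate, and no result of [M1]. Like Mondal's theorem, it gives no bound on the number of exceptions.

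The new ingredient is the following statement. A cusp is *rigid* if its cross-section is $S^2(3,3,3)$, $S^2(2,3,6)$ or $S^2(2,4,4)$.

**Proposition 2.** *Let $\Delta$ be a proper subgroup of finite index in $G$. If $\mathbb H^3/\Delta$ has exactly one rigid cusp and $t$ other cusps, then $\Delta$ surjects onto $(\mathbb Z/2)^{t+1}$.*

A counterexample to Theorem 1 would produce such a group $\Delta$ in which killing $t$ elements leaves no quotient of order two. This is impossible.

The use of singular graphs to obstruct covers by knot complements comes from Hoffman [H2]. Cycles of even-order edges are used to detect double covers in [DGH, §7]. Lemma 3 below is a group-theoretic form of [CDHMMW, Theorem 2.6], and a related limit argument appears in [H1]. We prove the lemma directly, by the method of Jørgensen and Klein [JK].

## 2. Classical results used

A *cusp point* of a lattice in $\mathrm{PSL}_2(\mathbb C)$ is a parabolic fixed point. Commensurable lattices have the same cusp points. For $G$ these form the single orbit $\mathbb P^1(k)$. We write $H_p$ for the stabilizer of $p$ in a group $H$.

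**(A) The Neumann–Reid criterion** [NR, Proposition 9.1]. If a hyperbolic knot complement has hidden symmetries, its group is contained in a lattice whose quotient has a rigid cusp. (For the figure-eight knot, take $G$.)

**(B) Hyperbolic Dehn surgery** [T, Chapter 5], [BP, Chapter E]. Let $M_n$ be fillings of a fixed set of cusps of $M=\mathbb H^3/\Gamma$, with all coefficients tending to infinity. For large $n$, the manifold $M_n$ is hyperbolic, the unfilled cusps remain cusps, and the cores of the filling solid tori are closed geodesics. One can write $M_n=\mathbb H^3/\Gamma_n$ so that the natural surjections $\rho_n\colon\Gamma\to\Gamma_n$ converge both algebraically and geometrically. That is:

- $\rho_n(g)\to g$ for each $g\in\Gamma$;
- every accumulation point of a sequence $g_n\in\Gamma_n$ lies in $\Gamma$.

**(C) Shimizu's lemma** [Ma, §II.C]. Suppose a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$ contains $z\mapsto z+\tau$, with $\tau\ne0$. Then each of its elements whose lower-left entry has modulus less than $1/|\tau|$ fixes $\infty$.

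**(D) Orbifold groups** [T, Chapter 13]. The underlying space $|Q|$ of $Q=\mathbb H^3/\Delta$ is an orientable 3-manifold, and the singular set $S$ is a graph. The group $\Delta$ is obtained from $\pi_1(|Q|\setminus S)$ by killing, for each edge of order $m$, the $m$-th power of its meridian.

**(E) Half lives, half dies.** For a compact orientable 3-manifold $Y$, Poincaré–Lefschetz duality gives
$$\dim H_1(Y;\mathbb Z/2)\ge \tfrac12\dim H_1(\partial Y;\mathbb Z/2).$$

## 3. Proof of Proposition 2

We first recall the classical description of $G$ as a tetrahedral group. In upper half-space, let $w,u,v$ be the points of the unit hemisphere lying above
$$0,\qquad e^{i\pi/6}/\sqrt3,\qquad e^{-i\pi/6}/\sqrt3,$$
respectively. Let $T$ be the tetrahedron with vertices $\infty,u,v,w$. Its dihedral angles are
$$\pi/3\ \text{ along } u\infty,\ v\infty,\ w\infty,\ uv,\qquad\qquad \pi/2\ \text{ along } uw,\ vw.$$

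The rotations of order three about the vertical edges generate the maps $z\mapsto\omega^jz+b$ with $b\in R$. The half-turn about $uw$ is $z\mapsto-\omega^2/z$. Together these generate $G$, by the Euclidean algorithm in $R$. Thus $G$ is the orientation-preserving subgroup of the reflection group of $T$, and $\mathbb H^3/G$ is the double of $T$.

In particular, $\mathbb H^3/G$ has one cusp, of type $S^2(3,3,3)$, and
$$G_u\cong G_v\cong A_4,\qquad G_w\cong S_3,\qquad G=\langle G_u,G_v\rangle .$$
The last equality holds because the rotations about the three edges of the face $uvw$ generate $G$.

Let $Q=\mathbb H^3/\Delta$, and let $X=\Delta\backslash G$, a finite transitive $G$-set. The points of $Q$ above a point $x\in T$ correspond to the $G_x$-orbits in $X$. Their local groups are the corresponding stabilizers in $G_x$. For an edge $e$ of $T$, let $G_e$ be its cyclic rotation group, and let $f(e)$ be the number of points of $X$ fixed by $G_e$.

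**Step 1: a count.** Every cusp cross-section of $Q$ covers $S^2(3,3,3)$, so it is a torus or $S^2(3,3,3)$. Exactly one is rigid, so the cross-sections have three cone points in total. Hence
$$f(u\infty)+f(v\infty)+f(w\infty)=3.$$
All subgroups of order three in $A_4$ are conjugate, so $f(u\infty)=f(uv)=f(v\infty)$. Therefore
$$2f(uv)+f(w\infty)=3. \tag{1}$$
In particular, $f(uv)\le1$ and $f(w\infty)$ is odd.

**Step 2: the singular edges of order two contain a cycle.** Let $\Sigma\subset Q$ be the set of points whose local group has even order. It is a finite graph lying above the compact arc $uw\cup wv$, and its edges have order two.

The graph $\Sigma$ is nonempty. Indeed, an involution of $G_w\cong S_3$ normalizes $G_{w\infty}$, so it permutes the fixed points of $G_{w\infty}$ in $X$. Their number is odd, so it fixes one of them.

At a point with local group $H$, the valence of $\Sigma$ is the number of cone points of order two in $S^2/H$. Since $H$ is an even-order subgroup of $A_4$ or $S_3$, the possibilities are as follows.

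| $H$ | $\mathbb Z/2$ | $S_3$ | $(\mathbb Z/2)^2$ | $A_4$ |
|---|---|---|---|---|
| cone orders | $2,2$ | $2,2,3$ | $2,2,2$ | $2,3,3$ |
| valence | 2 | 2 | 3 | 1 |

Suppose $\Sigma$ has no cycle. Then it is a nonempty finite forest without isolated points, so it has two distinct leaves. Each leaf has local group $A_4$. It therefore corresponds either to a fixed point of $G_u$ in $X$ or to a fixed point of $G_v$ in $X$.

Both groups contain $G_{uv}$, which has at most one fixed point by (1). So one leaf lies above $u$, the other lies above $v$, and $G_u$ and $G_v$ fix the same point of $X$. These groups generate $G$, so $X$ is a single point. This contradicts $\Delta\ne G$. Hence $\Sigma$ contains a simple closed curve $C$.

**Step 3: homology.** The space $|Q|\setminus C$ is the interior of a compact orientable 3-manifold. Its boundary consists of one sphere and $t+1$ tori, one torus for each non-rigid cusp and one for $C$. By (E),
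$$V=H_1(|Q|\setminus C;\mathbb Z/2)$$
has dimension at least $t+1$.

Let $S$ be the singular set of $Q$. The natural map $\pi_1(|Q|\setminus S)\to V$ is onto, by general position. It kills the meridians of the edges outside $C$. It also kills the squares of the meridians of the edges in $C$, and these edges have order two. By (D), it factors through $\Delta$. ∎

## 4. Passing to the limit

The next lemma uses no arithmetic.

**Lemma 3.** *Let $M=\mathbb H^3/\Gamma$ be a hyperbolic manifold, with $\infty$ a cusp point representing the cusp $c$. Let $M_n$ be knot complements with hidden symmetries, obtained by filling all cusps but $c$ and converging geometrically to $M$. After passing to a subsequence, there is a rotation*
$$r(z)=\zeta z+b,\qquad \zeta\in\{\omega,i\},$$
*such that $\Delta=\langle\Gamma,r\rangle$ is a lattice and the filling kernel $\ker(\Gamma\to\pi_1M_n)$ is normal in $\Delta$ for all large $n$.*

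*Proof.* Take $\rho_n\colon\Gamma\to\Gamma_n$ as in (B). After conjugating by elements tending to the identity, we may assume that the parabolic group $\rho_n(\Gamma_\infty)$ fixes $\infty$. It is then a rank two group of translations whose generators converge to those of $\Gamma_\infty$.

**The rotation.** By (A), $\Gamma_n$ lies in a lattice $\Delta_n$ with a rigid cusp. This is the only cusp of $\Delta_n$, since $M_n$ has only one. So $\Delta_n$ contains a rotation $r_n(z)=\zeta z+b_n$ with $\zeta\in\{\omega,i\}$. Composing $r_n$ with translations in $\rho_n(\Gamma_\infty)$, we may assume that the $b_n$ are bounded. On a subsequence, $\zeta$ is constant and $r_n$ converges to a rotation $r$.

**Discreteness.** We claim that some open neighbourhood $U$ of the identity satisfies
$$U\cap\Delta_n=\{1\}\quad\text{for all large } n. \tag{2}$$
Choose $g_1,g_2,g_3\in\Gamma$ such that the points $g_j\infty$ are distinct. The groups $\Delta_n$ contain nontrivial translations of bounded length, and $\rho_n(g_j)\to g_j$. So if $U$ is small enough, (C) applies to $\rho_n(g_j)^{-1}h\,\rho_n(g_j)$ for all large $n$, all $h\in U\cap\Delta_n$ and $j=1,2,3$. Then $h$ fixes the three distinct points $\rho_n(g_j)\infty$, so $h=1$. This proves (2).

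Fix a finite generating set of $\Gamma$, and let $W$ be a word in these generators and $r$. Replacing each generator $g$ by $\rho_n(g)$, and $r$ by $r_n$, gives elements $W_n\in\Delta_n$ converging to the value of $W$. If that value lies in $U$, then $W_n=1$ for large $n$ by (2), so the value is $1$. Thus $\Delta$ is discrete. It is therefore a lattice containing $\Gamma$ with finite index.

**Normality.** In particular, $\Delta$ is finitely presented. Apply the previous paragraph to its finitely many relators. It shows that, for large $n$, setting $r\mapsto r_n$ extends $\rho_n$ to a homomorphism $\hat\rho_n\colon\Delta\to\Delta_n$. Moreover $\hat\rho_n(g)\to g$ for all $g\in\Delta$.

Let $d_1,\dots,d_m$ represent the cosets of $\Gamma$ in $\Delta$ other than $\Gamma$ itself. Since $\hat\rho_n(d_j)\to d_j\notin\Gamma$, geometric convergence gives $\hat\rho_n(d_j)\notin\Gamma_n$ for large $n$. Hence $\ker\hat\rho_n$ misses every coset $d_j\Gamma$. So $\ker\rho_n=\ker\hat\rho_n$, which is normal in $\Delta$. ∎

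## 5. Proof of Theorem 1

Suppose infinitely many $M_n$ have hidden symmetries, and discard the others. Conjugate $\Gamma$ by an element of $G$ so that $\infty$ represents $c$. Take $r(z)=\zeta z+b$ and $\Delta=\langle\Gamma,r\rangle$ from Lemma 3. Fix one large $n$ in the subsequence and put $N=\ker\rho_n$. Then $N$ is normal in $\Delta$.

By (B), the stabilizer $N_p$ of a cusp point $p$ is trivial if $p\in\Gamma\infty$. Otherwise it is infinite cyclic, generated by the filling slope. By van Kampen's theorem, the groups $N_p$ generate $N$. Also, the knot group $\Gamma/N$ is generated by the conjugates of a meridian. Hence
$$\Gamma\text{ is generated by }N\text{ and the conjugates of }\Gamma_\infty. \tag{3}$$
In particular, $\Gamma$ is generated by parabolic elements.

**Step 1: $\Delta$ is conjugate into $G$.** The lattice $\Delta$ is commensurable with $G$, so it permutes $\mathbb P^1(k)$. A Möbius map is determined by the images of $0,1,\infty$, so $\Delta\subset\mathrm{PGL}_2(k)$. It follows that $\zeta=\omega$ and $b\in k$, and thus
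$$r=\pm\begin{pmatrix}\omega^2&\omega b\\0&\omega\end{pmatrix}\in\mathrm{PSL}_2(k).$$
Every parabolic element of $\mathrm{PGL}_2(k)$ also lies in $\mathrm{PSL}_2(k)$: divide its matrix by half its trace. So $\Delta\subset\mathrm{PSL}_2(k)$.

Consider the $\Delta$-invariant $R$-module
$$L=\sum_{g\in\Delta}gR^2\subset k^2.$$
The sum has finitely many distinct terms, since $\Delta\cap G$ has finite index in $\Delta$. As $R$ is a principal ideal domain, $L$ is free of rank two. Changing to a basis of $L$ conjugates $\Delta$ into $G$. The image has finite index, because $\Delta$ is a lattice.

Consequently, every cusp of $Q=\mathbb H^3/\Delta$ is a torus cusp or has type $S^2(3,3,3)$.

**Step 2: $Q$ has exactly one rigid cusp and $t\ge1$ torus cusps.** Since $N$ is normal in $\Delta$,
$$gN_pg^{-1}=N_{gp}\qquad\text{for every } g\in\Delta\text{ and every cusp point }p. \tag{4}$$
So $\Delta$ preserves the set of cusp points with $N_p=1$, which is $\Gamma\infty$. As $M$ has a cusp other than $c$, the orbifold $Q$ has $t\ge1$ cusps besides the one at $\infty$.

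The cusp at $\infty$ has type $S^2(3,3,3)$, because $r\in\Delta_\infty$. At a cusp point $p\notin\Gamma\infty$, the group $\Delta_p$ normalizes the infinite cyclic translation group $N_p$, by (4). A rotation of order three cannot do this. So the other $t$ cusps are torus cusps.

**Step 3: the contradiction.** Since $Q$ has more than one cusp, $\Delta$ is conjugate to a proper subgroup of $G$. By Proposition 2, $\Delta$ surjects onto $(\mathbb Z/2)^{t+1}$.

By (4), $N$ is the normal closure in $\Delta$ of $t$ elements, namely one generator of $N_p$ for each torus cusp of $Q$. Its image in $(\mathbb Z/2)^{t+1}$ therefore has dimension at most $t$. So there is a nontrivial homomorphism $\chi\colon\Delta\to\mathbb Z/2$ that kills $N$.

The $(3,3,3)$ triangle group $\Delta_\infty$ is generated by elements of order three, so $\chi$ kills it. In particular, $\chi$ kills $r$ and $\Gamma_\infty$. By (3) it kills $\Gamma$, and hence all of $\Delta=\langle\Gamma,r\rangle$. This is a contradiction. ∎

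## 6. All arithmetic manifolds

One further published result, not needed above, removes the restriction on the field.

**Corollary 4.** *The conclusion of Theorem 1 holds for every arithmetic hyperbolic 3-manifold with at least two cusps.*

*Proof.* Up to conjugacy, $\Gamma$ is commensurable with the Bianchi group of an imaginary quadratic field $F$ [MR, Theorem 8.2.3]. We may assume that its set of cusp points is $\mathbb P^1(F)$ and that $\infty$ represents $c$.

Suppose infinitely many $M_n$ have hidden symmetries. Hoffman [H3, Theorem 1.1] proved that no hyperbolic knot complement covers an orbifold with an $S^2(2,4,4)$ cusp. So the proof of Lemma 3 gives $\zeta=\omega$. Since $r$ permutes the cusp points, $\omega=r(1)-r(0)\in F$. Thus $F=k$, and we have contradicted Theorem 1. ∎

## References

[BP] R. Benedetti and C. Petronio, *Lectures on Hyperbolic Geometry*, Springer, 1992.

[CDHMMW] E. Chesebro, J. DeBlois, N. R. Hoffman, C. Millichap, P. Mondal and W. Worden, Dehn surgery and hyperbolic knot complements without hidden symmetries, *Int. Math. Res. Not.* (2023), no. 6, 5293–5351.

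[CDM] E. Chesebro, J. DeBlois and P. Mondal, Generic hyperbolic knot complements without hidden symmetries, arXiv:1910.04712.

[DGH] J. DeBlois, A. Gharagozlou and N. R. Hoffman, Knot complements decomposing into prisms, arXiv:2507.01263.

[FGGTV] E. Fominykh, S. Garoufalidis, M. Goerner, V. Tarkaev and A. Vesnin, A census of tetrahedral hyperbolic manifolds, *Exp. Math.* 25 (2016); arXiv:1502.00383.

[H1] N. R. Hoffman, Commensurability classes containing three knot complements, *Algebr. Geom. Topol.* 10 (2010); arXiv:0905.1672.

[H2] N. R. Hoffman, Small knot complements, exceptional surgeries and hidden symmetries, *Algebr. Geom. Topol.* 14 (2014), 3227–3258.

[H3] N. R. Hoffman, Cusp types of quotients of hyperbolic knot complements, *Proc. Amer. Math. Soc. Ser. B* 9 (2022); arXiv:2001.05066.

[JK] T. Jørgensen and P. Klein, Algebraic convergence of finitely generated Kleinian groups, *Quart. J. Math. Oxford* 33 (1982), 325–332.

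[MR] C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003.

[Ma] B. Maskit, *Kleinian Groups*, Springer, 1988.

[M1] P. Mondal, Hidden symmetries and Dehn surgery on tetrahedral links, arXiv:2406.08456.

[M2] P. Mondal, One-cusped Dehn fillings of the sisters of the Whitehead and $6^2_2$ link complements, arXiv:2607.08764.

[NR] W. D. Neumann and A. W. Reid, Arithmetic of hyperbolic manifolds, in *Topology '90*, de Gruyter, 1992, 273–310.

[T] W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1980.
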